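\documentclass{amsart}
\usepackage{amssymb,amsmath,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PGL}{\mathrm{PGL}_2}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Non-hyperelliptic new modular curves of genus $3$]{The complete list of non-hyperelliptic new modular curves of genus $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A curve over $\Q$ is new modular of level $N$ if it is covered over $\Q$ by $X_1(N)$ and its differentials pull back to the new subspace. Gonz\'alez-Jim\'enez and Oyono found $44$ non-hyperelliptic curves of genus $3$ with this property and conjectured that there are no others. We prove that such a curve has level at most $1539$. This bound is attained. It lies inside the range of their computation, so the conjecture follows.
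\end{abstract}

\maketitle

\section{Introduction}

Let $X_1(N)$ be the modular curve over $\Q$ attached to $\Gamma_1(N)$, and let $C$ be a curve over $\Q$ with a non-constant $\Q$-morphism $\pi:X_1(N)\to C$. One says that $C$ is \emph{new modular of level $N$} if $\pi^*H^0(C,\Omega^1)$ lies in the new subspace.

Baker, Gonz\'alez-Jim\'enez, Gonz\'alez and Poonen \cite{BGGP} proved that there are finitely many new modular curves of each genus $g\ge2$, and they completed the list for $g=2$. For $g=3$ their method leaves about $10^{105}$ candidates \cite[\S1]{GO}. Gonz\'alez-Jim\'enez and Oyono \cite{GO} gave a criterion which finds all non-hyperelliptic new modular curves of genus $3$ of a given level. They applied it to every $N\le4000$, and further when the jacobian is $\Q$-simple or splits completely. They obtained $44$ curves and conjectured that this list is complete.

Our aim is to supply the missing bound on the level.

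\begin{theorem}\label{main}
A non-hyperelliptic new modular curve of genus $3$ has level $N\le1539$.
\end{theorem}

The curve $C^{C,D,E}_{1539}$ of \cite{GO} shows that the bound is optimal.

\begin{corollary}\label{list}
Up to $\Q$-isomorphism, the non-hyperelliptic new modular curves of genus $3$ are the $44$ plane quartics of \cite[Table 1]{GO}.
\end{corollary}

The proof of Theorem \ref{main} uses no machine computation. Corollary \ref{list} follows from it and from the published search \cite[Appendix]{GO}, which we have not repeated.

Sections 2 and 3 collect what we need about modular curves and about curves of genus $3$. In Section 4 we prove that $C$ is the quotient of the upper half-plane by a Fuchsian group containing $\Gamma_1(N)$. In Section 5 we study this group one prime at a time and prove Theorem \ref{main}. The Appendix contains two small tables used there.

{\it Remark:} Several of the tools come from earlier work. Derickx and Orli\'c \cite{DO} studied whether maps from $X_0(p)$ to curves of genus at least $2$ are quotient maps. Kenku and Momose \cite{KM} used gonality to turn linear equivalences of Hecke divisors into equalities. Commutation with a twisted square of Frobenius appears in \cite{DLM}. Characterizing the uniformization by an invariant Schwarzian equation is an idea of Ihara \cite{Ih1}. For forms modulo $2$ whose odd coefficients vanish, see \cite{Ed}. Counting supersingular points is Ogg's method \cite{Ogg}.

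{\it Notation:} Curves are smooth, projective and geometrically connected unless they arise as images. We write $\HH$ for the upper half-plane, $\HH^*=\HH\cup\mathbb P^1(\Q)$, $q=e^{2\pi iz}$ and $\psi(M)=[\mathrm{SL}_2(\Z):\Gamma_0(M)]$. The number of primes dividing $M$ is $\omega(M)$. The quotient of $X_0(M)$ by all its Atkin--Lehner involutions $w_Q$ is $X_0^*(M)$.

\section{Modular curves}

We put $X=X_1(N)$, in the model whose functions have rational $q$-expansions. Let $\pi:X\to C$ be new, with $C$ of genus at least $2$. Define $S_2(C)$ by $\pi^*H^0(C_\C,\Omega^1)=S_2(C)\,dq/q$.

\subsection{Newforms}
\begin{itemize}
\item[(N1)] The space $S_2(C)$ has a Galois-stable basis of newforms of level $N$. If $\pi':X\to C$ gives the same space, then $\pi'=\sigma\pi$ for an automorphism $\sigma$ of $C$ \cite[Prop.~2.11]{BGGP}. So every automorphism of $X_\C$ that preserves $S_2(C)$ descends to $C_\C$. This applies to the diamond operators and to $w_N$.
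\item[(N2)] Let $f=\sum a_nq^n$ be a newform of weight $2$, level $N$ and character $\varepsilon$. Its coefficient field is totally real if $\varepsilon=1$, and a CM field otherwise. If $N$ is odd, then $a_2=\varepsilon(2)\bar a_2$. If $4\mid N$, then $a_2=0$ unless $N$ and the conductor of $\varepsilon$ have the same $2$-part, and in that case $|a_2|^2=2$. If $p^2\mid N$ and $\varepsilon=1$, then $a_p=0$. If $p\,\|\,N$, then on newforms whose character is unramified at $p$, the operator $-T_p$ acts as an Atkin--Lehner automorphism composed with a diamond operator. See \cite{Li,AL}.
\end{itemize}
The operator $T_2$ is induced by the irreducible correspondence
\begin{equation}\label{T}
T[z]=[z/2]+[(z+1)/2]+\langle2\rangle[2z],
\end{equation}
where the last term is omitted if $N$ is even. Its transpose is $w_NTw_N$.

\subsection{Reduction}
\begin{itemize}
\item[(R1)] If a curve with good reduction covers a curve of positive genus, then the latter has good reduction, and the map extends to a finite morphism of smooth models \cite[Cor.~4.10]{LL}. In genus at least $2$, reduction is injective on automorphisms \cite[Thm.~1.11]{DM}.
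\item[(R2)] Let $N$ be odd, let $F$ be the Frobenius morphism modulo $2$, and put $\epsilon=\langle2\rangle$. Then $T$ reduces to $F^t+\epsilon F$ (Eichler--Shimura). The supersingular points are fixed by $\theta=\epsilon F^2$.
\item[(R3)] Let $N_r(g)$ be the largest number of points on a curve of genus $g$ over $\F_r$. Ihara's bound \cite{Ih2} gives $N_4(g)\le5+\frac12(\sqrt{33g^2+48g}-g)$. Hence $N_4(g)\le14$ for $g\le3$, and $N_4(g)<4(g-1)$ for $g\ge7$.
\end{itemize}

\subsection{Adelic quotients}\label{adelic}
Let $\mathcal F$ be the field of modular functions of all levels with cyclotomic coefficients. Then ${\rm Aut}(\mathcal F)=\mathrm{GL}_2(\mathbb A_f)/\Q^\times$ \cite[Thm.~6.23]{Sh}. The fixed field of a compact open subgroup $K$ is the function field of a curve $X_K$. We have $H^0(X_K,\Omega^1)\otimes\C=\bigoplus\Pi^K$, where $\Pi=\bigotimes\Pi_p$ runs over the representations generated by the newforms of weight $2$. A newform is the tensor product of the local new vectors.

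Let $H$ be a compact open subgroup of $\PGL(\mathbb A_f)$. We say that $H$ \emph{has level $M$} if it contains a conjugate of the usual group $K_0(M)$. We then put $v(H)=\psi(M)/[H:K_0(M)]$. The curve $X_H$ is the quotient of $\HH^*$ by $H\cap\PGL(\Q)^+$. If this Fuchsian group has genus $g$, with $c$ cusps and elliptic points of orders $e_i$, then
\begin{equation}\label{area}
v(H)/6=2g-2+c+\sum(1-1/e_i).
\end{equation}
When we write $H$ as a product of local groups, the omitted factors are $\PGL(\Z_p)$.

\begin{lemma}\label{ogg}
Suppose that $H$ has level $M$ and $X_H$ has genus $g$. For every prime $\ell\nmid M$ we have $(\ell-1)v(H)\le12\,(N_{\ell^2}(g)-1)$.
\end{lemma}

\begin{proof}
There is a $\Q$-morphism $X_0(M)\to X_H$ of degree $d=\psi(M)/v(H)$, and its fibre through $\infty$ consists of cusps. Modulo $\ell$, the curve $X_0(M)$ has at least $(\ell-1)\psi(M)/12$ supersingular points, all defined over $\F_{\ell^2}$ \cite{Ogg}. If $g\ge1$, reduce the morphism by (R1). The fibre through $\infty$ still consists of cusps, so there are at most $d(N_{\ell^2}(g)-1)$ supersingular points.

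If $g=0$, take a coordinate on $X_H$ with its pole at the image of $\infty$. Its $q$-expansion has bounded denominators. Normalize it to be primitive at $\ell$ with constant term zero. Its reduction is a non-constant function of degree at most $d$ on $X_0(M)_{\F_\ell}$, regular outside the cusps. So there are at most $d\ell^2$ supersingular points.
\end{proof}

\section{Curves of genus $3$}

Let $C$ be non-hyperelliptic of genus $3$, in characteristic zero. No effective divisor of degree $2$ on $C$ moves in a pencil. An effective divisor of degree $3$ moves if and only if it is equivalent to $K_C-P$ for some point $P$. Moreover, $C$ covers no curve of genus $2$: such a cover would have degree $2$, which \cite[Lemma 1]{GO} excludes.

The next two lemmas will be used in Section 4.

\begin{lemma}\label{fano}
There is no curve of genus $3$ over $\F_2$ whose Frobenius satisfies $F^2+F+2=0$ on the jacobian.
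\end{lemma}

\begin{proof}
Such a curve has six points $Q_1,\dots,Q_6$ over $\F_2$ and $14$ points over $\F_4$. A hyperelliptic curve has at most $10$ points over $\F_4$, so our curve is a plane quartic. Applying the relation to $Q_i-Q_j$ gives $4Q_i\sim4Q_j$. A pencil has only three rational members, so this class is canonical. Thus the tangent line at $Q_1$ meets the curve only at $Q_1$. But this line contains three of the seven points of $\mathbb P^2(\F_2)$, and hence at least two of the $Q_i$.
\end{proof}

\begin{lemma}\label{square}
Let $\Lambda=H_1(C(\C),\Z)$, and let $s$ be an endomorphism of $\Lambda\otimes\Q$ that is self-adjoint for the intersection form $E$. Then $[\Lambda:\Lambda\cap s^{-1}\Lambda]$ is a square.
\end{lemma}

\begin{proof}
We have $E(sx,x)=E(x,sx)=-E(sx,x)$, so the pairing $E(sx,y)\bmod\Z$ is alternating on $\Lambda$. Since $E$ is unimodular, its kernel is $\Lambda\cap s^{-1}\Lambda$. A finite abelian group with a non-degenerate alternating pairing has square order.
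\end{proof}

\section{Uniformization of new modular curves of genus $3$}

From now on $\pi:X\to C$ is new of level $N$, and $C$ is non-hyperelliptic of genus $3$ with jacobian $J$. The three newforms in $S_2(C)$ do not all have the same coefficient $a_2$ \cite[Cor.~7.3(i)]{BGGP}. By (N2), either all three have trivial character, or they are $h,f,\bar f$, where $h$ has rational coefficients and $f$ has non-trivial character and an imaginary quadratic coefficient field.

\begin{theorem}\label{fuchs}
There is a group $\Gamma\subset\PGL(\Q)^+$, containing the image of $\Gamma_1(N)$ with finite index, such that $\pi$ induces an isomorphism $\Gamma\backslash\HH^*\cong C(\C)$.
\end{theorem}

\subsection{Descent of the Hecke correspondence}
For $x\in X$ put $D(x)=\pi_*(Tx)$. The main step towards Theorem \ref{fuchs} is the following.

\begin{proposition}\label{descent}
The divisor $D(x)$ depends only on $\pi(x)$.
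\end{proposition}

Since $T_2$ preserves $S_2(C)$, there is a non-zero $t\in{\rm End}(J)\otimes\Q$ with $\pi_*T=t\pi_*$. We need two lemmas.

\begin{lemma}\label{rigid}
For all but finitely many $x$, the divisor $D(x)$ does not move in a pencil.
\end{lemma}

\begin{proof}
Suppose otherwise. Then $N$ is odd, and $D(x)\sim K_C-\pi'(x)$ for a $\Q$-morphism $\pi':X\to C$. On differentials we have $\pi'^*=-T_2\pi^*\ne0$. By (N1), $\pi'=\sigma\pi$ for a $\Q$-automorphism $\sigma$, which acts on $J$ as $-t$. The three coefficients $a_2$ are therefore roots of unity, and (N2) gives $\sigma^2=\epsilon$.

By (R1) and (R2) we have $-\sigma=2F^{-1}+\sigma^2F$ on the reduction of $J$ at $2$. Hence $F'=\sigma F$ satisfies $F'^2+F'+2=0$. But $F'$ is the Frobenius of a twist of the reduction of $C$, which contradicts Lemma \ref{fano}.
\end{proof}

\begin{lemma}\label{integral}
We have $t\in{\rm End}(J)$.
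\end{lemma}

This needs a proof because the kernel of $J_1(N)\to J$ can be disconnected.

\begin{proof}
Let $\Lambda=H_1(C(\C),\Z)$ and $\Delta=\Lambda/(\Lambda\cap t^{-1}\Lambda)$, and suppose $\Delta\ne0$. The involution $w_N$ acts on $C$, and $w_Nt$ is self-adjoint. So $|\Delta|\ge4$ by Lemma \ref{square}.

Let $\rho:C^+\to C$ be the unramified abelian cover with group $\Delta$. Its genus is $g^+=2|\Delta|+1\ge9$. The lattice $\pi_*H_1(X(\C),\Z)$ is stable under $t$, so $\pi=\rho\pi^+$ for a morphism $\pi^+:X\to C^+$. By Abel's theorem, the class of $D(x)$ depends only on $c=\pi^+(x)$. By Lemma \ref{rigid} the same holds for the divisor, which we denote by $D(c)$. For $\delta\in\Delta$ we have
\begin{equation}\label{shift}
[D(\delta c)-D(c)]=t\delta\in(\Lambda\otimes\Q)/\Lambda=J_{\rm tors},
\end{equation}
and this is non-zero if $\delta\ne0$. There are three cases.

\medskip\noindent{\bf Case $2\,\|\,N$.} By (N1) and (N2), $-t$ is induced by an automorphism of $C$. So $\Delta=0$.

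\medskip\noindent{\bf Case $4\mid N$.} By (N2) the newforms are $h,f,\bar f$, with $a_2(h)=0$ and $|a_2(f)|^2=2$. The character of $f$ has order at most $6$. So the quotient of $C$ by the diamond operators is a map of degree at most $6$ onto a curve of genus $1$. The image $B$ of $t$ is the complementary abelian surface. The theta divisor $W=\{[P+Q]\}\subset{\rm Pic}^2C$ therefore induces on $B$ a polarization of type $(1,e)$ with $e\le6$ \cite[\S12.1]{BL}.

The image $Z$ of the map $[D]:C^+\to{\rm Pic}^2C$ lies in $W$ and in a translate of $B$. These are distinct irreducible surfaces, so $Z\cdot W\le B\cdot W^2\le12$.

The normalization $\widetilde Z$ has genus at least $2$, because the differences of points of $Z$ generate $B$. By \eqref{shift}, $\Delta$ acts freely on $\widetilde Z$, so $\widetilde Z/\Delta$ also has genus at least $2$. By Section 3, the map $C\to\widetilde Z/\Delta$ is an isomorphism. Hence $C^+\to Z$ is birational. Since the newforms are orthogonal,
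\[
Z\cdot W=|\Delta|\,\bigl(|a_2(h)|^2+2|a_2(f)|^2\bigr)=4|\Delta|\ge16,
\]
a contradiction.

\medskip\noindent{\bf Case $N$ odd.} By \eqref{shift}, $C^+$ is the normalization of the image of $(\pi,D):X\to C\times{\rm Sym}^3C$. So $C^+$, $\pi^+$ and $\rho$ are defined over $\Q$, and $\epsilon$ acts on $C^+$. We denote reduction at $2$ by a bar. By (R1), $\Delta$ acts faithfully on $\bar C^+$. Thus $\bar\rho$ is Galois with group $\Delta$, and it is \'etale by Hurwitz's formula. Both $F$ and $\epsilon$ normalize $\Delta$.

By (R2), the reduction of $D(c)$ depends only on $\rho(c)$. So the torsion points \eqref{shift} reduce to zero, and $\Delta$ is a $2$-group.

\smallskip\emph{Step 1: $T$ descends to $C^+$.} Let $x\in X(\overline\Q_2)$ and $c=\pi^+(x)$. The divisor $\pi^+_*(Tx)$ reduces to $2(F^{-1}\bar c)+(\epsilon F\bar c)$, and its image under $\rho$ is $D(c)$. Suppose that $\theta$ does not fix $\bar\rho(\bar c)$. Then the points $F^{-1}\bar c$ and $\epsilon F\bar c$ have distinct images in $\bar C$. As $\bar\rho$ is \'etale, $\rho$ is injective on the union of their residue discs. So $\pi^+_*(Tx)$ is determined by $c$.

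This holds for infinitely many $c$, and hence for all $c$. We obtain a correspondence $T^+\subset C^+\times C^+$ with irreducible support and with reduction $F^t+\epsilon F$. This reduction is reduced, so $T^+$ is an integral curve.

\smallskip\emph{Step 2: some non-zero $\delta\in\Delta$ commutes with $\theta$.} Suppose first that the newforms are $h,f,\bar f$. The group $\Delta$ is a $\theta$-equivariant quotient of the \'etale $2$-adic Tate module of $\bar J$. On this module $F$ is invertible and $t=2F^{-1}+\epsilon F$, so $\theta\equiv\epsilon^{-1}t^2\pmod2$. The eigenvalues of $\epsilon^{-1}t^2$ are the numbers $|a_2|^2$, which are rational integers. Hence $\theta$ is unipotent modulo $2$. It therefore acts on the $2$-group $\Delta$ with order a power of $2$, and it fixes a non-zero element.

Suppose now that all characters are trivial. Let $\mathbb T$ be the $\Z$-span of the operators $T_n$ on $S_2(C)$. For odd $n$, the operator $T_n$ preserves $\Lambda\otimes\Z_2$. For primes not dividing $N$ this follows from the Eichler--Shimura relation, and for the other odd primes it follows from (N1) and (N2). But $T_2$ does not preserve $\Lambda\otimes\Z_2$. So there is a homomorphism $\lambda:\mathbb T\to\Z$, non-zero modulo $2$, such that $\lambda(T_n)$ is even for all odd $n$.

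The forms $f_0=\sum\lambda(T_n)q^n$ and $f_1=T_2f_0$ lie in $S_2(C)\cap\Z[[q]]$, and $f_0\equiv f_1^2\not\equiv0\pmod 2$. The function $f_0/f_1\in\Q(C)$ thus reduces to a function on $\bar C$ whose pullback to $\bar X$ has $q$-expansion $\bar f_1$. This pullback is $\bar f_1/A^2$, where $A$ is the Hasse invariant. It is non-constant, and all its poles are supersingular. Hence some fibre of $\bar\pi$ consists of supersingular points. By (R2), $\theta$ fixes every point of the corresponding fibre of $\bar\rho$. As $\Delta$ acts freely, $\theta$ commutes with $\Delta$.

\smallskip\emph{Step 3.} Take $\delta$ as in Step 2, and define $\delta'\in\Delta$ by $\epsilon F\delta=\delta'\epsilon F$. From $\theta\delta=\delta\theta$ we get $F\delta'=\delta F$. So $\delta\times\delta'$ preserves both components of the reduction of $T^+$. By \eqref{shift}, it does not preserve $T^+$. Each of the two components has self-intersection $2(2-2g^+)$, and they meet transversally at the points given by the fixed points of $\theta$. Therefore
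\[
0\le T^+\cdot(\delta\times\delta')T^+=8(1-g^+)+2\,\#{\rm Fix}(\theta\,|\,\bar C^+).
\]
Since $\theta$ is the Frobenius of a twist of $\bar C^+$ over $\F_4$, we get $N_4(g^+)\ge4(g^+-1)$. This contradicts (R3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{descent}]
By Lemma \ref{integral}, the class of $D(x)$ depends only on $\pi(x)$. Now apply Lemma \ref{rigid}.
\end{proof}

\subsection{The Fuchsian group}
\begin{proof}[Proof of Theorem \ref{fuchs}]
Let $\phi:\HH\to C(\C)$ be the map induced by $\pi$. Let $U\subset C(\C)$ be a small disc avoiding a suitable finite set. Each local inverse $s:U\to\HH$ of $\phi$ defines a projective structure on $U$, that is, a coordinate up to M\"obius transformations. Through the Schwarzian derivative, projective structures form an affine space over the quadratic differentials.

Let $\mathcal P(U)$ be the set of structures so obtained. For a non-constant $u\in\C(C)$, the Schwarzian derivative $\{z,u\}$ lies in $\C(X)$, and the elements of $\mathcal P(U)$ correspond to its distinct conjugates over $\C(C)$. Hence $\#\mathcal P(U)$ is finite and independent of $U$. Moreover, the barycentres of the sets $\mathcal P(U)$ form a meromorphic projective structure $\mathcal B$ on $C$.

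Fix $s$ on a general $U$, and consider the isomorphism $\tau=\phi(s/2):U\to U'$. Let $s'$ be any local inverse on $U$. By Proposition \ref{descent}, $\tau=\phi\beta s'$ for one of the M\"obius transformations $\beta$ defining \eqref{T}. Then $\beta s'\tau^{-1}$ is a local inverse on $U'$. So $\tau$ maps $\mathcal P(U)$ into $\mathcal P(U')$, and therefore onto it. It follows that $\tau$ preserves $\mathcal B$.

Write the difference between $\phi^*\mathcal B$ and the standard structure of $\HH$ as $G(z)\,dz^2$. Then $G$ is a meromorphic modular form of weight $4$, and the invariance under $\tau$ gives $G(z)=4G(2z)$. Comparing leading terms of the Laurent series in $q$, we find $G=0$. Hence $\mathcal P(U)$ has a single element. Any two local inverses therefore differ by some $\gamma\in\PGL(\C)$ such that $\phi\gamma=\phi$ on the connected set $\HH\cap\gamma^{-1}\HH$.

If $\gamma\HH\ne\HH$, then $\gamma$ or $\gamma^{-1}$ continues $\phi$ across a real interval. The forms in $S_2(C)$ then extend across this interval and vanish at all its rational points, which is impossible. So the group $\Gamma=\{\gamma\in\mathrm{PSL}_2(\mathbb R):\phi\gamma=\phi\}$ acts simply transitively on a general fibre of $\phi$. It contains the image of $\Gamma_1(N)$ with index $\deg\pi$, and so it lies in the commensurator $\PGL(\Q)^+$.
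\end{proof}

\section{The level of a new modular curve of genus $3$}

Let $K\subset{\rm Aut}(\mathcal F)$ be the group fixing $\pi^*\Q(C)$. It contains $\Gamma$, so the group fixing $\Q(X)$ has index at least $\deg\pi$ in $K$. By Galois theory, equality holds and $C=X_K$.

Fix a newform $h=\bigotimes h_p\in S_2(C)$ with trivial character. Let $H_p\subset\PGL(\Q_p)$ be the stabilizer of the line $\C h_p$. If $p^n\,\|\,N$, then $H_p$ contains $K_0(p^n)$ and the Atkin--Lehner element. In the Kirillov model, $h_p$ is a non-zero constant on $\Z_p^\times$ \cite[\S2.4]{Sc}. So $H_p$ does not contain $\mat1{1/p}01$ for odd $p$, and $H_2$ does not contain $\mat1{1/4}01$. A non-compact open subgroup of $\PGL(\Q_p)$ contains all unipotent elements (Tits, see \cite{Pr}). Hence $H_p$ is compact.

Put $H=\prod H_p$ and $v_p=v(H_p)$, so that $v(H)=\prod v_p$. Since $K$ fixes $h$, its image in $\PGL(\mathbb A_f)$ lies in $H$. Thus $C$ covers $X_H$.

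\subsection{The local groups}
Let $p$ be odd and $p^n\,\|\,N$, with $n\ge1$. Put $k=\lfloor n/2\rfloor$ and $k'=n-k$. For $0\le m\le k$, let $L_m\subset\PGL(\Z_p)$ be the set of classes of matrices
\begin{equation}\label{Lm}
\begin{pmatrix}a&p^{k-m}b\\p^{k'-m}c&d\end{pmatrix}\in\mathrm{GL}_2(\Z_p),\qquad a,d\in\Z_p^\times,\quad b,c\in\Z_p.
\end{equation}
We conjugate $H_p$ by a diagonal matrix so that $K_0(p^n)$ becomes $L_0$. Then $H_p$ contains $w=\mat01{p^{k'-k}}0$. Every upper or lower triangular unipotent element of $H_p$ lies in $L_0$. Let $P_p=\PGL(\Z_p)$ if $n$ is even, and $P_p=\langle K_0(p),w\rangle$ if $n$ is odd.

Let $S\subset\PGL(\Z_5)$ be the inverse image of the subgroup $\mathfrak S_4\subset\PGL(\F_5)\cong\mathfrak S_5$ containing the diagonal matrices. Let $\eta$ be the quadratic character of $\Q_3^\times$ with $\eta(-1)=\eta(3)=-1$.

\begin{proposition}\label{local}
We have $H_p\subset P_p$. Moreover:
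\begin{enumerate}
\item[(i)] If $p\ge5$, then either $H_p=\langle L_0,w\rangle$ and $v_p=\psi(p^n)/2$, or $p^n=25$, $H_5=S$ and $v_5=5$.
\item[(ii)] Let $p=3$. For $n=1,2,3,4,5$ we have $v_3\ge2,3,6,9,18$ respectively. For $n\ge6$ we have $v_3\ge162$. For $n=4$, the integer $v_3$ divides $54$.
\item[(iii)] Let $p=3$ and $n\in\{2,4,5\}$. Then $P_3$ acts on three points, with sign $\eta\circ\det$, in such a way that $\mat1101$ is a $3$-cycle and $H_3$ fixes a point. The stabilizer $H_3'$ of this point has level $9$ if $n$ is even, and level $27$ if $n=5$.
\end{enumerate}
\end{proposition}

\begin{proof}
The compact group $H_p$ fixes a point of the geometric realization of the Bruhat--Tits tree. The only point fixed by both ${\rm diag}(-1,1)$ and $w$ has stabilizer $P_p$. So $H_p\subset P_p=L_k\cup wL_k$.

Define the \emph{depth} of $g\in H_p\cap L_k$ as the least $m$ with $g\in L_m$. For $g=\mat abcd$ we have
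\begin{equation}\label{comm}
g^{-1}\,{\rm diag}(1+p,1)\,g=1+\frac p{\det g}\begin{pmatrix}ad&bd\\-ac&-bc\end{pmatrix}.
\end{equation}
So if a depth $m\ge1$ occurs, then the depth $m-1$ occurs too.

Suppose $m\ge1$ and $3m\le n$. Then $L_m$ is a group. In the notation \eqref{Lm}, the triple $(b/d,c/a,a/d)$ defines a homomorphism from $L_m$ to $(\Z/p^m)^2\rtimes(\Z/p^m)^\times$, where $s(x,y)=(sx,s^{-1}y)$. Its kernel lies in $L_0$. So $H_p\cap L_m$ is the inverse image of $A_m\rtimes(\Z/p^m)^\times$ for a stable subgroup $A_m$. By the condition on unipotent elements, $A_m$ meets both axes trivially.

If $(x,y)\in A_m$, then $2(2x,y/2)-(x,y)=(3x,0)\in A_m$. Hence $3x=0$, and then $3y=0$. Thus $A_m=0$ for $p\ge5$, while for $p=3$ we have $|A_m|\le3$.

For $p\ge5$ and $n\ge3$, it follows that the depth $1$ does not occur. So all depths are $0$ and $H_p=\langle L_0,w\rangle$. The same equality is clear for $n=1$. For $n=2$, the group $H_p$ is the inverse image of a proper subgroup of $\PGL(\F_p)$ containing the normalizer of the diagonal torus. By Dickson's classification this normalizer is maximal for $p\ge7$. For $p=5$ the only intermediate group is $\mathfrak S_4$. This proves (i).

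For $p=3$ and $n\ge6$, the group $A_2$ has no element of order $9$. So all depths are at most $1$, and $[H_3:L_0]\le6$. This gives $v_3\ge\psi(3^6)/6=162$. For every $n$, the upper unipotent elements show that $[P_3:H_3]\ge3^k$. Also $v(P_3)$ is $1$ for even $n$ and $2$ for odd $n$. Finally, if $n=4$, then $v_3=[P_3:H_3]$ divides $[P_3:\langle L_0,w\rangle]=54$. This proves (ii).

Let $p=3$ and $n\in\{2,4\}$. The image of $H_3$ in $\PGL(\F_3)\cong\mathfrak S_4$ contains a non-normal Klein four-group. So it is a $2$-group or all of $\mathfrak S_4$. In the second case, $H_3=P_3$ if $n=2$. If $n=4$, then $H_3$ contains the whole kernel of reduction modulo $3$, because it contains $L_0$ and the adjoint representation of $\PGL(\F_3)$ is irreducible. Both conclusions contradict the condition on unipotent elements. So the action on the three Sylow $2$-subgroups of $\mathfrak S_4$ has the required properties.

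Let $p=3$ and $n=5$. We let $\mat ab{3c}d\in K_0(3)$ act on $\F_3$ by $\xi\mapsto(a/d)\xi+b/d+c/a$, and we let $w$ act trivially. This defines an action of $P_3$ with sign $\eta\circ\det$. The stabilizer of $0$ contains $L_1$, which is conjugate to $K_0(27)$. The group $H_3$ is generated by $w$, the diagonal elements of $L_0$, and its elements of the form $g=\mat1x{3y}1$. So it remains to show that $x+y\equiv0\pmod3$ for such $g$.

The element \eqref{comm} gives $(x,-y)\in A_1$, and $g^3$ gives $(1+xy)(x,y)\in A_1$. By the first relation, $x$ and $y$ are both zero or both non-zero modulo $3$. If $x\equiv y\not\equiv0$, the two vectors would span $\F_3^2$, which is impossible.
\end{proof}

\subsection{Quotients of smaller level}
The following lemma is where we use that $C$ has no old forms.

\begin{lemma}\label{old}
Let $H^*=\prod H_p^*$, where each $H^*_p$ is compact and either contains $H_p$ or equals $\PGL(\Z_p)$. If $H^*$ has a level smaller than $N$, then $X_{H^*}$ has genus $0$. If that level is also odd, then $v(H^*)\le48$.
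\end{lemma}

\begin{proof}
Suppose that $\Pi^{H^*}\ne0$. Then $\Pi$ has conductor less than $N$. If $\Pi_p$ is unramified, it contains non-zero vectors $e_x$, indexed by the vertices of the tree, with $ge_x=e_{gx}$. The group $H_p$ fixes a vertex $x$ or preserves an edge $\{x,y\}$, so it fixes $e_x$ or $e_x+e_y$. The latter vector is non-zero, since $\Pi_p$ has no line stable under $\mathrm{SL}_2(\Q_p)$. It follows that $\Pi^H\ne0$. Then $\Pi$ contributes to $S_2(C)$, which is a contradiction. The last assertion is Lemma \ref{ogg} with $\ell=2$.
\end{proof}

In the next lemma the monodromy of each cover is the action of the Fuchsian group of the base on the cosets of the local subgroup. A permutation of $d$ points with $r$ cycles contributes $d-r$ to Hurwitz's formula.

\begin{lemma}\label{covers}
Let $R$ be a product of local groups that has a level.
\begin{enumerate}
\item[(i)] Suppose that $R$ has no factor at $5$ and $X_{S\times R}$ has genus $0$. Then $X_R$ has one cusp and $v(R)\le6$.
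\item[(ii)] If $9\,\|\,N$ or $81\,\|\,N$, then $X_{H_3'\times S}$ has genus $1$.
\item[(iii)] In the situation of Proposition \ref{local}(iii), suppose that $R$ has no factor at $3$ and $X_{H_3'\times R}$ has genus $0$. Then the kernel of $\eta\circ\det$ on the Fuchsian group of $P_3\times R$ has genus $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The cover $X_{S\times R}\to X_R$ has degree $5$ and total ramification $8$. The stabilizer of a cusp is non-trivial modulo $5$, so each cusp contributes $4$. An elliptic element of order $e=2,3,4,6$ keeps its order in $\mathfrak S_5$. It contributes at least $1,2,3,3$ respectively, and hence at least $2(1-1/e)$. If $X_R$ has $c$ cusps, then \eqref{area} gives $8\ge2c+4+v(R)/3$.

(ii) The curve $X_{H_3'}$ has genus $0$, one cusp and three elliptic points, all of order $2$. Their generators lie in $\mathrm{PSL}_2(\Z)$, so they act in $\mathfrak S_5$ as double transpositions. The total ramification is $4+6=10$.

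(iii) The triple cover $X_{H'_3\times R}\to X_{P_3\times R}$ has total ramification $4$, and the cusp $\infty$ contributes $2$. So the monodromy is odd at no more than two points. The cover defined by its sign has degree at most $2$ and is branched only at those points.
\end{proof}

\subsection{The bound}
Say that $C$ is \emph{exceptional} if $H_5=S$. Write the odd part of $N$ as $N'=3^n\cdot25\cdot M$ in the exceptional case, and as $N'=3^nM$ otherwise, with $3\nmid M$. In the exceptional case $5\nmid M$. Put $v(M)=\psi(M)/2^{\omega(M)}$ and $v'=\prod_{p\ne2}v_p$. By Proposition \ref{local}(i), the factors of $H$ at the primes dividing $M$ define $X_0^*(M)$. Moreover, $v'=5v_3v(M)$ in the exceptional case and $v'=v_3v(M)$ otherwise.

We use Proposition \ref{local}(ii) and the tables of the Appendix freely. Note that $M\le2^{\omega(M)}v(M)$. Note also that $v(M)\le48$ implies $\omega(M)\le2$, since $v(5\cdot7\cdot11)=72$.

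\begin{proof}[Proof of Theorem \ref{main} for odd $N$]
Suppose that $N>1539$. The curve $X_H$ has genus at most $3$, so Lemma \ref{ogg} and (R3) give $v'\le156$. In particular $n\le5$.

\smallskip Suppose first that $C$ is exceptional.
\begin{itemize}
\item $n=0$. Here $M\ge62$ and $v(M)\le31$, so $M=77$ or $91$. Then $X_0^*(M)$ has genus $1$, contrary to Lemma \ref{old}.
\item $n=1$. Replace $H_3$ by $\PGL(\Z_3)$. Lemmas \ref{old} and \ref{covers}(i) give $v(M)\le6$, so $N\le825$.
\item $n=3$. Replace $H_3$ by $P_3$. The same lemmas give $2v(M)\le6$, so $N=675$.
\item $n=2$ or $4$. The group $H_3'\times S$ has level $225$. By Lemma \ref{covers}(ii) its curve has genus $1$, contrary to Lemma \ref{old}.
\item $n=5$. The group $H_3'\times S$ has level $675$, so its curve has genus $0$. By Lemma \ref{covers}(iii), the curve of $K_0(3)\times S$ has genus $0$. Since $X_0(3)$ has two cusps, this contradicts Lemma \ref{covers}(i).
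\end{itemize}

Suppose now that $C$ is not exceptional.
\begin{itemize}
\item $n\le1$. If $\omega(N)\le3$, then $N\le8v'\le1248$. If $\omega(N)\ge4$, then $v'\le156$ forces $N=3\cdot5\cdot7\cdot11=1155$.
\item $n=2$. Lemma \ref{old} gives $v(M)\le48$. If $\omega(M)\le1$, then $M\le96$. If $\omega(M)=2$, then $(\sqrt M+1)^2\le\psi(M)\le192$, so $M\le165$. Thus $N\le1485$.
\item $n=3$. Here $M\ge58$ and $v(M)\le26$, so $M=65$ or $77$. Then $X_0^*(M)$ has genus $1$, contrary to Lemma \ref{old}.
\item $n=5$. Here $M\ge7$ and $v(M)\le8$, so $M=7$, $11$ or $13$. Replace $H_3$ by $H_3'$. By Lemmas \ref{old} and \ref{covers}(iii), the curve $X_0(21)/w_7$, $X_0(33)/w_{33}$ or $X_0(39)/w_{13}$ respectively has genus $0$. None of them does.
\item $n=4$. Here $M\ge20$ and $v(M)\le17$, so $M\in\{23,25,29,31,35\}$. Since $v(M)\ge12$, we have $v_3=9$. If $M=25$, then $H_5\subset S$, and Lemma \ref{covers}(ii) contradicts Lemma \ref{old}. If $M=23$, $29$ or $35$, the argument for $n=5$ shows that $X_0(23)$, $X_0(29)$ or $X_0(35)/w_7$ respectively has genus $0$. But all three have genus $2$.
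\end{itemize}

The only remaining case is $N=81\cdot31$, with $v_3=9$. Consider the action of $\PGL(\Z_3)$ on the nine cosets of $H_3$. The matrix $\mat1101$ acts as a $9$-cycle and contributes $8$. An element of order $3$ is non-trivial modulo $3$, whereas the reduction of $H_3$ is a $2$-group. So it has no fixed point and contributes $6$. By Lemma \ref{old}, $X_{H_3}$ has genus $0$. Hurwitz's formula for $X_{H_3}\to X(1)$ then shows that $\mat0{-1}10$ contributes $16-8-6=2$.

The curve $X_0^*(31)$ has genus $0$, one cusp, one elliptic point of order $3$ and six of order $2$. The last six have generators of trace $0$ and determinant $31$. As $31$ is a square in $\Z_3$, these generators are conjugate in $\PGL(\Z_3)$ to $\mat0{-1}10$. So the genus $g$ of $X_H$ satisfies
\[
2g-2=-18+8+6+6\cdot2=8.
\]
Thus $g=5$, and $C$ cannot cover $X_H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for even $N$]
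By Lemma \ref{old}, the curve of $H^{\rm odd}=\prod_{p\ne2}H_p$ has genus $0$, and $v'\le48$. We claim that
\begin{equation}\label{odd}
N'\le675,\qquad\text{and}\qquad N'\le15v'\ \text{ if }\ v'\le28.
\end{equation}
If $C$ is exceptional, Lemma \ref{covers}(i) gives $v_3v(M)\le6$. So $3^nM\in\{1,3,7,9,11,27\}$, and the last two values have $v'=30$. This gives \eqref{odd}. If $C$ is not exceptional and $n\le3$, then $N'\le12v'\le576$. If it is not exceptional and $n\ge4$, then $N'$ is $81$, $243$, $405$ or $567$, with $v'$ at least $9$, $18$, $27$ or $36$ respectively. This proves the claim. In particular, $N\le1350$ if $2\,\|\,N$.

Now let $N=2^aN'$ with $a\ge2$. Some newform $f\in S_2(C)$ has $a_2\ne0$. By (N2), the conductor of its character has $2$-part $2^a$. Its local representation at $2$ is therefore a principal series, attached to an unramified character and a character of conductor $2^a$. There are two induced models, one for each ordering of the characters. In these models, the supports of the new vector in $\mathbb P^1(\Q_2)$ are the discs
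\[
\{(c:1):c\in2^a\Z_2\}\qquad\text{and}\qquad\{(1:b):b\in\Z_2\};
\]
see \cite[\S2.1]{Sc}. An element of $\PGL(\Q_2)$ preserving both discs lies in $K_0(2^a)$. Since $K$ fixes $f$, its image lies in $K_0(2^a)\times H^{\rm odd}$.

The curve of this group is covered by $C$, and its forms have trivial character. So it has genus at most $1$. For every prime $\ell\nmid N$, Lemma \ref{ogg} and Hasse's bound give
\[
3\cdot2^{a-1}v'\le\frac{12\,\ell(\ell+2)}{\ell-1}.
\]
If $105\nmid N$, take $\ell\in\{3,5,7\}$. The right side is at most $126$, so $2^av'\le84$ and $v'\le21$. By \eqref{odd}, $N\le15\cdot84=1260$.

If $105\mid N$, then $v'\ge24$, and \eqref{odd} allows us to take $\ell=11$. We get $2^av'<115$, so $a=2$ and $v'\le28$. This forces $N'=105$ and $N=420$.
\end{proof}

\section{Conclusion}

The level of a non-hyperelliptic new modular curve of genus $3$ is at most $1539$, and the list of Gonz\'alez-Jim\'enez and Oyono is therefore complete. Theorem \ref{fuchs} also shows that each of their $44$ quartics is uniformized by a Fuchsian group containing $\Gamma_1(N)$.

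The last count in the odd case agrees with the largest level in their table. If $31$ is replaced by $19$, there are four elliptic points of order $2$ instead of six, and the same formula gives genus $3$ at level $81\cdot19=1539$.

Our arguments do not cover hyperelliptic curves, for which divisors of degree $2$ can move. Nor do they cover non-new curves, for which Lemma \ref{old} is not available.

\section{Appendix}

\subsection*{Tables}
The first table lists all $M$ prime to $6$ with $v(M)=\psi(M)/2^{\omega(M)}\le31$.

\begin{center}
\begin{tabular}{c|ccccccccc}
\toprule
$v(M)$&1&3&4&6&7&9&10&12&15\\
$M$&1&5&7&11&13&17&19&23, 35&25, 29\\
\midrule
$v(M)$&16&18&19&21&22&24&27&28&30\\
$M$&31&55&37&41, 65&43&47, 77&53, 85&49, 91&59, 95\\
\midrule
$v(M)$&31\\
$M$&61\\
\bottomrule
\end{tabular}
\end{center}

\medskip
The second table gives the genera used in Section 5. The numbers of fixed points come from the classical class number formula \cite{Ogg}, and the last column follows from Hurwitz's formula.

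\begin{center}
\begin{tabular}{lclc}
\toprule
Curve&Genus of $X_0$&Fixed points&Genus\\
\midrule
$X_0(21)/w_7$&1&0&1\\
$X_0(31)/w_{31}$&2&6&0\\
$X_0(33)/w_{33}$&3&4&1\\
$X_0(35)/w_7$&3&0&2\\
$X_0(39)/w_{13}$&3&0&2\\
$X_0^*(65)$&5&$0,0,8$ for $w_5,w_{13},w_{65}$&1\\
$X_0^*(77)$&7&$4,0,8$ for $w_7,w_{11},w_{77}$&1\\
$X_0^*(91)$&7&$0,4,8$ for $w_7,w_{13},w_{91}$&1\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
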